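# Coverability in Petri Nets with Unordered Data is $\mathbf F_{\omega\cdot2}$-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine VASS extend vector addition systems with states by operations such as resets and transfers. The difficulty of verifying them depends sharply on the class of matrices allowed, and the identity class is the easiest. We study this classification when the counters belong to an unbounded number of interchangeable processes. The identity class then gives Petri nets with unordered data. Their coverability problem has been known to be decidable since 2008, but the best bounds on its complexity were Ackermann-hardness and membership in the "double Ackermann" class $\mathbf F_{\omega\cdot2}$.

We close this gap by proving that the problem is $\mathbf F_{\omega\cdot2}$-complete. It is already non-primitive recursive for a fixed number of places. The classification therefore collapses: coverability is $\mathbf F_{\omega\cdot2}$-complete for every class of non-negative matrices, and undecidable for every other class. The proof builds a net that manufactures its own supply of fresh names.

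## 1 Introduction

A vector addition system with states (VASS) is a finite automaton with counters over $\mathbb N$, updated by instructions $\mathbf x\leftarrow\mathbf x+\mathbf b$. Safety questions for VASS reduce to *coverability*, which is EXPSPACE-complete [11, 13]. *Affine VASS* allow instructions $\mathbf x\leftarrow\mathbf A\mathbf x+\mathbf b$. These are expensive: with resets, coverability becomes Ackermann-complete [3, 17].

Blondin and Raskin [2] proposed classifying affine VASS by *classes* of matrices, which are closed under adding and renaming counters. Balasubramanian [1] carried out such a classification for the continuous semantics, where additive updates are fired fractionally. There too resets mark a boundary. Continuous coverability is NP-complete for the identity class and undecidable with resets.

In these works each machine has finitely many counters. A concurrent system, however, may have unboundedly many processes, each with its own counters. We obtain this setting by letting a machine add and rename counters while it runs. Every *name* from an infinite set owns a vector of counters, and a transition picks a few distinct names and updates their vectors. We call such machines *affine data VASS*.

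For the identity class they are the *unordered data Petri nets* of Lazić, Newcomb, Ouaknine, Roscoe and Worrell [8]. These nets can compare names for equality and disequality. They cannot reset a counter, and they cannot ask for a name that is guaranteed to be unused. This raises the following question.

> With unboundedly many counters, is the identity class still easier than the classes with resets?

**Our contribution.** We show that it is not.

*The identity class.* Our main theorem is that coverability for unordered data Petri nets is $\mathbf F_{\omega\cdot2}$-complete. In particular, it cannot be solved in Ackermannian time. For each $k$, some fixed number of places already gives $\mathbf F_{\omega+k}$-hardness.

*All classes.* We deduce a full classification. Coverability and state-reachability are $\mathbf F_{\omega\cdot2}$-complete for every non-negative class, and undecidable otherwise.

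*The continuous semantics.* We observe that the support abstraction of [1] puts continuous state-reachability in 2-EXPSPACE for every non-negative class. This over-approximation thus replaces an $\mathbf F_{\omega\cdot2}$-complete problem by an elementary one.

**Related work.** Coverability for unordered data Petri nets was shown to be decidable and non-elementary in [8]. Lazić and Totzke [10] raised the lower bound to $\mathbf F_\omega$, and coverability trees were studied in [6]. The best upper bound comes from $\nu$-Petri nets [15], which have a primitive for creating fresh names. Lazić and Schmitz [9] proved that coverability for $\nu$-Petri nets is $\mathbf F_{\omega\cdot2}$-complete. Their lower bound uses this primitive, so the case without it remained between $\mathbf F_\omega$ and $\mathbf F_{\omega\cdot2}$. We know of no later improvement of either bound.

The neighbouring models were already settled. Coverability is $\mathbf F_{\omega^\omega}$-complete when operations may act on all names at once [14], and $\mathbf F_{\omega^{\omega^\omega}}$-complete for ordered names [5]. Continuous reachability for unordered data Petri nets without control states is in polynomial time [4].

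**Our techniques.** We follow Lipton's strategy [11] of building zero tests for large counters out of zero tests for small ones. We borrow three further ideas.

- A fast-growing computation with resets can be checked by running it backwards [17, 18].
- A reset can be simulated by moving to a fresh name [15]. This is combined with the first idea in [9].
- Many copies of a net can share the same places if each name carries the index of its copy [9, 10].

The obstacle is circular. To certify that a name is fresh, a net must compare it with all names in use, so it must count those names exactly. To count that far, it needs resets, and so it needs fresh names.

The new step breaks this circle. We build an exact counter that can hold and read the value $i$ using only linearly many names in $i$. Every successful reading proves that no reset has left a token behind, so the names spent on resets can be *reused*. A pool of $w$ distinct names then suffices to count to $w$ exactly, as often as required. Counting to $w$ lets the net certify one more name and enlarge the pool.

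**Organization of the paper.** Section 2 defines the model and states the results. Section 3 treats negative entries and Section 4 gives the upper bounds. Section 5 proves the lower bound, and Section 6 concludes.

## 2 Preliminaries

**Fast-growing complexity.** Write $f^j$ for the $j$-th iterate of $f$. Following [16], let

$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\omega(x)=F_{x+1}(x),\qquad F_{\omega\cdot2}(x)=F_{\omega+x+1}(x).$$

These functions are strictly increasing and satisfy $F_\alpha(x)>x$. Also, $F_{\omega+k}(x)\ge2^x$ for $x\ge1$ and $k\in\mathbb N$.

Let $\mathscr F_{<\alpha}$ be the set of functions computable in time $F_\beta^j$ for some $\beta<\alpha$ and $j\in\mathbb N$. The class $\mathbf F_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$. Hardness refers to many-one reductions in $\mathscr F_{<\alpha}$. The class $\mathbf F_\omega$ is called Ackermann.

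**Classes of matrices.** A *class* [1, 2] is a set of square integer matrices that contains all identity matrices. It must be closed under products, under extension by an identity block, and under conjugation by permutation matrices. It is *non-negative* if no matrix in it has a negative entry. The *identity class* contains only the identity matrices.

**Affine data VASS.** Fix a countably infinite set $\mathbb D$ of names and a class $\mathcal C$. A *$\mathcal C$-data VASS* has a finite set $Q$ of states, a finite set $P$ of places, and finitely many transitions $(p,m,\mathbf A,\mathbf b,q)$. Here $p,q\in Q$, the matrix $\mathbf A\in\mathcal C$ has dimension $m|P|$, and $\mathbf b\in\mathbb Z^{m|P|}$.

A configuration $p(\mu)$ consists of a state and a finitely supported map $\mu:\mathbb D\to\mathbb N^P$. We say that the name $x$ carries $\mu(x)(s)$ tokens in the place $s$. To fire a transition, choose pairwise distinct names $x_1,\dots,x_m$ and let $\mathbf u$ be the concatenation of $\mu(x_1),\dots,\mu(x_m)$. If $\mathbf A\mathbf u+\mathbf b\ge\mathbf 0$, this vector replaces $\mathbf u$ and the state becomes $q$. All other names are unaffected.

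*Coverability* asks whether $p(\mu)$ can reach some $q(\mu')$ with $\mu'\ge\nu\circ\pi$, for a given target $q(\nu)$ and some permutation $\pi$ of $\mathbb D$. *State-reachability* is the case $\nu=\mathbf 0$.

Data VASS over the identity class are unordered data Petri nets. Control states make no difference to this, since they can be encoded by places.

In the *continuous semantics* [1], counters range over the non-negative rationals. The update is $\mathbf A\mathbf u+\alpha\mathbf b$ for a freely chosen rational $\alpha\in(0,1]$.

### 2.1 Contribution Part I: the identity class

**Theorem 2.1.** Coverability and state-reachability for unordered data Petri nets are $\mathbf F_{\omega\cdot2}$-complete.

**Theorem 2.2.** For every $k\in\mathbb N$ there is a $d$ such that state-reachability is $\mathbf F_{\omega+k}$-hard for data VASS over the identity class with $d$ places.

### 2.2 Contribution Part II: all classes

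**Theorem 2.3.** Coverability and state-reachability for $\mathcal C$-data VASS are $\mathbf F_{\omega\cdot2}$-complete if $\mathcal C$ is non-negative, and undecidable otherwise.

**Proposition 2.4.** If $\mathcal C$ is non-negative, then state-reachability for $\mathcal C$-data VASS under the continuous semantics is in 2-EXPSPACE.

The table shows the complexity of coverability under the usual, discrete semantics.

| Class | Finitely many counters | With data, before | With data, now |
|---|---|---|---|
| has a negative entry | undecidable | undecidable | undecidable |
| resets | $\mathbf F_\omega$-complete | $\mathbf F_{\omega\cdot2}$-complete, via [9] | $\mathbf F_{\omega\cdot2}$-complete |
| identity | EXPSPACE-complete | $\mathbf F_\omega$-hard, in $\mathbf F_{\omega\cdot2}$ | **$\mathbf F_{\omega\cdot2}$-complete** |

Every class contains the identity class, and state-reachability is a special case of coverability. So we prove the upper bound for coverability over non-negative classes, and the lower bound for state-reachability over the identity class.

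## 3 Undecidability for classes with negative entries

The argument is the one used in [1, 2]. Suppose that $\mathbf A\in\mathcal C$ is a $k\times k$ matrix with $\mathbf A(i,j)<0$. For $\lambda\in\mathbb N$, the vector $\mathbf A(\lambda\mathbf e_j)$ is non-negative only if $\lambda=0$, and it is then zero.

To simulate a two-counter machine, give each counter a group of $k$ places. Its value is stored in the $j$-th place of the group, and the others stay empty. Applying $\mathbf A$ to a group is then a zero test. The matrix that does so belongs to $\mathcal C$ by the closure properties.

A single marker token, which every transition moves between two extra places, forces all transitions to act on the same name. State-reachability is therefore undecidable [12].

## 4 Complexity upper bounds

### 4.1 Coverability for non-negative classes

In a $\nu$-Petri net, a transition consumes and produces named tokens. It may also create *fresh* names, meaning names that currently carry no token. We use the following result.

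**Theorem 4.1** (Lazić and Schmitz [9]). Coverability for $\nu$-Petri nets is in $\mathbf F_{\omega\cdot2}$.

We simulate a data VASS with non-negative matrices by a $\nu$-Petri net. A configuration is represented by the names that have a token in a new place $\mathit{Live}$. Tokens on other names are ignored. A transition $(p,m,\mathbf A,\mathbf b,q)$ is simulated as follows.

1. For each $i\le m$, either remove the $\mathit{Live}$ token of some name or create a fresh name, and mark it as the $i$-th *old* name. Create another fresh name and mark it as the $i$-th *new* name.
2. Any number of times, remove a token from some coordinate $j$ of the old names and add the $j$-th column of $\mathbf A$ to the new names.
3. Add $\mathbf b$ to the new names, blocking if a counter would become negative. Remove all marks and make the new names live.

If the old names hold $\mathbf u$, the new names end with $\mathbf A\mathbf u'+\mathbf b$ for some $\mathbf u'\le\mathbf u$, and $\mathbf u'=\mathbf u$ is possible. So every step can be simulated exactly, up to renaming.

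Conversely, $\mathbf A$ is non-negative. Hence every simulated step is dominated by a real step, and a real step can also be taken from any larger configuration, with a larger result. The simulation thus preserves coverability, when the names of the target are required to be live. Theorem 4.1 gives the upper bounds in Theorems 2.1 and 2.3.

### 4.2 State-reachability in the continuous semantics

*Proof of Proposition 2.4.* We apply the support abstraction of [1] to each name. For a transition $t$ with matrix $\mathbf A$ and vector $\mathbf b$, and a set $S$ of coordinates, put

$$S^{\mathbf A}=\{i:\mathbf A(i,j)>0\text{ for some }j\in S\},\qquad t(S)=S^{\mathbf A}\cup\{i:\mathbf b(i)>0\}.$$

Say that $S$ *enables* $t$ if $S^{\mathbf A}$ contains every $i$ with $\mathbf b(i)<0$.

If $t$ fires from a vector with support inside $S$, then $S$ enables $t$ and the result has support inside $t(S)$. Conversely, suppose that a vector has support exactly $S$ and that $S$ enables $t$. Then a small enough fraction gives a non-negative result with support exactly $t(S)$.

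So the same states are reachable in the system where each name holds a subset of $P$ and each enabled $t$ acts by $S\mapsto t(S)$. Up to renaming, this system is a VASS of exponential size, with one counter for each non-empty subset of $P$. Coverability for VASS is in EXPSPACE [13], which gives the claim. ∎

## 5 Complexity lower bounds

The lower bounds all follow from the next statement. A *counter machine* has zero tests and starts with all counters at zero.

**Theorem 5.1.** Given a counter machine $M$ and numbers $k\ge0$ and $n\ge1$, one can construct in elementary time a data VASS over the identity class, with an initial configuration and a state $q_f$, such that:

1. if $q_f$ is reachable, then $M$ accepts;
2. if $M$ accepts with all counters at most $F_{\omega+k}(n)$, then $q_f$ is reachable.

The number of places depends only on $k$ and the number of counters of $M$.

We first fix some programming conventions, and then prove the theorem in four stages.

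### 5.1 Nets and extenders

**Nets.** A *net* has states, places and *plain counters*, whose tokens have no name. It starts in its initial state with no tokens. A transition changes the state and has finitely many variables, subject to disequalities. It consumes and produces tokens, each of which is either plain or given by a place and a variable. It may fire under any assignment of names to variables that satisfies the disequalities, provided that the consumed tokens are present.

A net can be converted into a data VASS over the identity class in exponential time:

- Turn plain counters into places, giving each plain token in a transition its own unconstrained variable.
- Replace each transition by one copy for each partition of its variables into equality classes that respects the disequalities.
- Split each transition into a consuming half and a producing half, joined by a new state. The first half marks the $i$-th chosen name in an auxiliary place $h_i$, and the second half removes the marks.

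A *pointer* is a place holding at most one token. A net can guess a name into a pointer, and later address that name by consuming and reproducing the token.

**Labels.** Each transition carries at most one label. This is either a *lower label* from $\{a,\#\}$ or an *upper label* from $\{a,\#,\mathsf{add}(x)\}$, where $x$ is one of its variables. When $\mathsf{add}(x)$ fires, it records the name assigned to $x$, and we say that this name is *added*. A run thus has a lower word, which it *reads*, and an upper word, which it *outputs*.

A *block* is a word $a^j\#$. A word is

- *$N$-correct* if, for each occurrence of $\#$, the number of letters $a$ since the previous $\#$ (or since the start) is $N+w$, where $w$ is the number of $\mathsf{add}$ letters before this occurrence;
- *injective* if its added names are pairwise distinct;
- *well-formed* if it is a concatenation of blocks and $\mathsf{add}$ letters.

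Think of an $N$-correct lower word as a ruler of length $N$ that can be read repeatedly. An unfinished block is unconstrained. An extender offers a ruler that becomes one unit longer each time it is given a new name.

**Definition 5.2.** A labelled net is an *$f$-extender* if it has the following two properties for every $N\ge1$.

> **Soundness.** If a run has an $N$-correct lower word and an injective upper word, then its upper word is $N$-correct.

> **Completeness.** Every well-formed, injective, $N$-correct word with at most $f(N)-N$ $\mathsf{add}$ letters is the upper word of some run. This run has its lower word in $(a^N\#)^*$, and each of its transitions uses only names added by it or before it.

The net does not depend on $N$. The hypotheses of Soundness pass to prefixes of a run. It is therefore enough to check the last $\#$ of each run that ends by outputting $\#$.

**Registers.** Fix a constant $\kappa$. A net whose lower word is $N$-correct can implement finitely many *registers* with values in $\{0,\dots,\kappa(N+1)\}$ and exact zero tests.

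A register is a pair of plain counters $r,\bar r$. At the start, the net reads one block and adds $\kappa$ to $\bar r$ for each of its letters, including $\#$. Increments and decrements preserve $r+\bar r=\kappa(N+1)$. To test $r=0$, the net reads a block while subtracting $\kappa$ from $\bar r$ per letter. It then reads a second block while adding $\kappa$ per letter. This can be completed exactly when $r=0$, and it restores $\bar r$.

The net can also load $N$ into a register by reading a block. With auxiliary registers it can copy, add, subtract and compare values, and repeat an instruction an exact number of times. Our extenders read their lower word only through these routines, and output nothing in the middle of one. So whenever they output a letter, all earlier register operations have been exact. The constant $\kappa=15$ suffices below.

**Tags.** Let $D\ge1$ be held in a register, and fix two places $\mathit{Left}$ and $\mathit{Right}$. A name has *tag* $g\in\{0,\dots,D\}$ if it carries exactly $g$ tokens in $\mathit{Left}$ and $D-g$ in $\mathit{Right}$. It is *untagged* if it carries none in either place. Using registers, a net can give a tag to an untagged name and remove a known tag.

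To *check* for tag $g$, the net removes $g$ tokens from $\mathit{Left}$ and $D-g$ from $\mathit{Right}$, and puts them back. The vectors $(g,D-g)$ are non-zero and pairwise incomparable. So, as long as every name is tagged or untagged, the check succeeds exactly for names with tag $g$.

### 5.2 Stage 1: A counter that audits its resets

Fix $N\ge1$. In this stage we assume that true resets are available. We adapt the construction of [17] to obtain a large counter whose zero test also detects every reset of a non-zero value.

For a vector $\mathbf v=(c_0,\dots,c_N,y)\in\mathbb N^{N+2}$, let $j$ be the least index with $c_j>0$, if there is one. Define the *successor* of $\mathbf v$ as follows.

- If $j=0$, decrement $c_0$ and increment $y$.
- If $j>0$, decrement $c_j$ and set $c_{j-1}$ to $y+1$.

Each step decreases $(c_N,\dots,c_0)$ lexicographically. So the successor sequence from $\mathbf v$ ends after a finite number $\tau(\mathbf v)$ of steps. Let

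$$\Phi(\mathbf v)=F_N^{c_N}\bigl(\cdots F_1^{c_1}(F_0^{c_0}(y))\cdots\bigr).$$

Taking the successor preserves $\Phi$, because $F_0(y)=y+1$ and $F_j(y)=F_{j-1}^{y+1}(y)$. Moreover, $\Phi$ is strictly increasing in every coordinate.

Let $\mathbf v_0$ have $c_N=N+1$, $y=N$ and all other coordinates zero. Then $\Phi(\mathbf v_0)=F_\omega(N)$. The sequence from $\mathbf v_0$ ends with $y=F_\omega(N)$, and $y$ grows by at most one per step. Hence

$$\tau(\mathbf v_0)\ge F_\omega(N)-N.\tag{1}$$

An *audited counter* consists of the $N+3$ counters $c_0,\dots,c_N,y,z$. It starts at $\mathbf v_0$ with $z=0$. In the programs below, "loop" repeats its body any number of times, and a decrement blocks at zero. The operations $\mathsf{inc}$ and $\mathsf{dec}$ guess $j\in\{0,\dots,N\}$ and execute the corresponding program.

```
inc, j = 0:  c[0]--; y++

inc, j > 0:  reset c[0],...,c[j-1];  c[j]--;  c[j-1]++
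             loop { y--; z++; c[j-1]++ }
             reset y;  loop { z--; y++ };  reset z

dec, j = 0:  y--; c[0]++

dec, j > 0:  c[j-1]--
             loop { y--; z++; c[j-1]-- }
             reset c[0],...,c[j-1];  c[j]++
             reset y;  loop { z--; y++ };  reset z
```

Each operation performs at most $N+2$ resets and ends with $z=0$. A third operation, $\mathsf{test}$, checks that $c_N\ge N+1$ and $y\ge N$, by subtracting these amounts and adding them back.

The *balance* is the number of completed $\mathsf{inc}$ operations minus the number of completed $\mathsf{dec}$ operations. A reset is *lossy* if it is applied to a non-zero value.

**Lemma 5.3.**

1. If $\mathsf{test}$ succeeds, then the balance is zero and no earlier reset was lossy.
2. Every sequence of operations whose balance stays in $[0,F_\omega(N)-N]$, and is zero at each $\mathsf{test}$, can be executed.

*Proof.* Consider one $\mathsf{inc}$ or $\mathsf{dec}$, leading from $\mathbf v$ to $\mathbf w$. We claim that there are vectors $\mathbf v'\le\mathbf v$ and $\mathbf w'\ge\mathbf w$ such that:

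- $\mathbf w'$ is the successor of $\mathbf v'$ for $\mathsf{inc}$, and $\mathbf v'$ is the successor of $\mathbf w'$ for $\mathsf{dec}$;
- $\mathbf v'=\mathbf v$ and $\mathbf w'=\mathbf w$ both hold exactly when no reset in the operation is lossy.

For $j=0$, take $\mathbf v'=\mathbf v$ and $\mathbf w'=\mathbf w$. For $j>0$, let $e$ be the number of iterations of the first loop.

For $\mathsf{inc}$, obtain $\mathbf v'$ from $\mathbf v$ by setting $c_0,\dots,c_{j-1}$ to $0$ and $y$ to $e$. For $\mathsf{dec}$, set $c_0,\dots,c_{j-2}$ to $0$, $c_{j-1}$ to $e+1$, and $y$ to $e$. In both cases $\mathbf v-\mathbf v'$ lists the amounts discarded by the resets of $c_0,\dots,c_{j-1}$ and $y$.

Obtain $\mathbf w'$ from $\mathbf w$ by setting $y$ to $e$. Then $\mathbf w'-\mathbf w$ is the amount discarded by the reset of $z$. The successor relation between $\mathbf v'$ and $\mathbf w'$ holds by definition, which proves the claim.

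It follows that $\Phi$ never increases, and that it strictly decreases in any operation with a lossy reset. If $\mathsf{test}$ succeeds at $\mathbf v$, then $\mathbf v\ge\mathbf v_0$ and $\Phi(\mathbf v)\le\Phi(\mathbf v_0)$. Hence $\mathbf v=\mathbf v_0$ and no reset was lossy. In that case every $\mathsf{inc}$ has lowered $\tau$ by one and every $\mathsf{dec}$ has raised it by one. So the balance is zero, which proves the first part.

For the second part, keep the vector equal to the $i$-th successor of $\mathbf v_0$ whenever the balance is $i$. This vector exists by (1). Each step along the sequence, in either direction, is performed by choosing the appropriate $j$ and running both loops to the end. ∎

### 5.3 Stage 2: An Ackermannian extender

We now implement the resets with the names that the extender is given.

**Lemma 5.4.** There is an $F_\omega$-extender.

*Proof.* The net keeps two audited counters, $X$ and $Y$. They share a place $\mathit{Free}$. The audited counter $X$ has its own places $\mathit{Val}_X$ and $\mathit{Used}_X$, and its own pair of tag places with $D=N+2$. The same goes for $Y$.

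Number the counters of $X$ from $0$ to $N+2$. The *carrier* of counter $j$ is the unique name with tag $j$ in the tag places of $X$. The value of the counter is the number of tokens that its carrier has in $\mathit{Val}_X$.

- To increment or decrement counter $j$, guess a name, check that it has tag $j$, and add or remove one of its tokens in $\mathit{Val}_X$.
- To reset counter $j$, find its carrier in the same way. Remove its tag and give it a token in $\mathit{Used}_X$. Then remove a token from $\mathit{Free}$ and give tag $j$ to the name of that token.
- To *recycle* $X$, move any number of tokens from $\mathit{Used}_X$ to $\mathit{Free}$. This is done only directly after a successful $\mathsf{test}$ on $X$.

The index $j$ and the ranges of resets in Stage 1 are handled with registers. The counter $Y$ is implemented in the same way.

Let $K=5(N+3)$, and let $r$ be a register that starts at $0$. The net repeatedly executes one of two procedures.

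> **Add.** Output $\mathsf{add}(x)$, give $x$ a token in $\mathit{Free}$, and increment $r$. If now $r=K$, do the following.
> 1. Set $r$ to $0$.
> 2. If this is the first time, *set up* $X$ and $Y$: take $2(N+3)$ names from $\mathit{Free}$ as carriers, and initialise both audited counters to $\mathbf v_0$.
> 3. Execute $\mathsf{inc}$ on $X$.

> **Measure.** Output $a^{N+r}$. If $X$ and $Y$ have been set up, do the following.
> 1. Any number of times, execute $\mathsf{dec}$ on $X$, execute $\mathsf{inc}$ on $Y$, and output $a^K$.
> 2. Execute $\mathsf{test}$ on $X$, and recycle $X$.
> 3. Exchange the roles of $X$ and $Y$ in the finite control.
>
> Finally, output $\#$.

*Soundness.* Consider a run with an $N$-correct lower word and an injective upper word. We claim that the following holds between the instructions above.

> **Invariant.** Each added name has exactly one role: it is the carrier of one counter, or it has one token in exactly one of $\mathit{Free}$, $\mathit{Used}_X$ and $\mathit{Used}_Y$. Other names have no role. A name has tokens in $\mathit{Val}_X$ only if it is a carrier for $X$, or it lies in $\mathit{Used}_X$ and was put there by a lossy reset. The same holds for $Y$.

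Adding a name preserves the invariant, because the upper word is injective. Setting up, increments, decrements and resets preserve it by construction.

It remains to consider recycling. As long as the invariant has held, every name taken from $\mathit{Free}$ has had no tokens in $\mathit{Val}_X$ or $\mathit{Val}_Y$. So every simulated reset has really set its counter to zero, and Lemma 5.3 applies to the operations so far. Recycling follows a successful $\mathsf{test}$ on $X$, so no reset of $X$ has been lossy. The recycled names therefore have no tokens in $\mathit{Val}_X$, and the invariant is preserved.

Thus Lemma 5.3 applies throughout the run. Next we claim that between procedures, after $w$ names have been added,

$$r=w\bmod K,\qquad \operatorname{balance}(X)=\lfloor w/K\rfloor,\qquad \operatorname{balance}(Y)=0.\tag{2}$$

Here balances count as zero before the set-up. Add clearly preserves (2). In a completed Measure, the test on $X$ forces the loop to have run exactly $\lfloor w/K\rfloor$ times. So (2) holds again after the exchange. The number of letters $a$ in the block is

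$$N+r+K\lfloor w/K\rfloor=N+w,$$

as required.

*Completeness.* Take a word as in Definition 5.2. Execute Add for each $\mathsf{add}$ letter and Measure for each block. Run the audited counters as in Lemma 5.3(2), and always recycle all of $\mathit{Used}_X$. The balances never exceed $w\le F_\omega(N)-N$, and only added names are used.

It remains to check that $\mathit{Free}$ never runs out. Let $w$ be the current number of added names, and let $i=\lfloor w/K\rfloor$. No name is taken from $\mathit{Free}$ while $i=0$, so suppose that $i\ge1$.

Since it was last recycled or set up, $X$ has undergone at most $i$ operations $\mathsf{inc}$ and at most $i$ operations $\mathsf{dec}$. Since it was last recycled or set up, $Y$ has undergone at most $i$ operations $\mathsf{inc}$ and no $\mathsf{dec}$. These counts include the operation in progress. So the number of names needed outside $\mathit{Free}$ is at most

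$$2(N+3)+3i(N+2)\le Ki\le w.\qquad∎$$

### 5.4 Stage 3: Iterating an extender

This stage adapts the indexing of copies from [9, 10] to extenders.

**Lemma 5.5.** Let $f$ be increasing with $f(x)>x$, and let $f^*(N)=f^{N+1}(N)$. From an $f$-extender $\mathcal E$ one can construct an $f^*$-extender $\mathcal E^*$ of size $O(|\mathcal E|)$.

*Proof.* The net $\mathcal E^*$ runs copies $0,\dots,N$ of $\mathcal E$. Each copy reads the ruler offered by the one below it.

All copies share the places of $\mathcal E$. We add two new tag places, with $D=N$, and let copy $g$ own the names with tag $g$. The states and plain counters of $\mathcal E$ become places too. For copy $g$, their tokens are carried by its *root*. This is the unique name with tag $g$ and a token in a new place $\mathit{Root}$.

To *fire a transition $t$ in copy $g$*, the net guesses into pointers one name for each variable of $t$, and one further name. It checks that all have tag $g$ and that the last has a token in $\mathit{Root}$. It then performs $t$ on these names, respecting the disequalities of $t$.

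*Phase 1.* The first $N+1$ added names become roots. They receive the tags $0,\dots,N$, a token in $\mathit{Root}$, and a token for the initial state of $\mathcal E$. During this phase a register holds the number $w$ of added names. Between additions, the net may output blocks $a^{N+w}\#$ using registers. Let $N_0=2N+1$ be the length of the ruler at the end of the phase.

*Phase 2.* A register $h$, initially $0$, identifies the top copy. The net repeatedly makes one of the following moves.

1. Fire an unlabelled transition in a copy $g\le h$.
2. Fire a transition with a lower label in copy $0$. A register ensures that the lower word of copy $0$ remains a prefix of a word in $(a^{N_0}\#)^*$.
3. For some $g<h$ and $\sigma\in\{a,\#\}$, fire a transition with upper label $\sigma$ in copy $g$. Then fire one with lower label $\sigma$ in copy $g+1$.
4. Fire a transition with upper label $\sigma\in\{a,\#\}$ in copy $h$, and output $\sigma$.
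5. Output $\mathsf{add}(x)$, give tag $h$ to $x$, and fire a transition of copy $h$ that adds $x$.
6. If $h<N$ and every $a$ output so far has been followed by a $\#$, increment $h$.

Each transition of $\mathcal E$ contributes code of size linear in its own, which gives the size bound.

*Soundness.* Consider a run that satisfies the hypotheses and ends by outputting $\#$. The claim is immediate in Phase 1, so suppose that the run ends in Phase 2. All its moves are then complete.

By injectivity, no name is tagged twice. So the copies own disjoint sets of names, and each copy performs a run of $\mathcal E$ with an injective upper word.

Let $V_g$ be the word output by $\mathcal E^*$ while $g$ was the top copy, and let $W_g$ be the lower word of copy $g$. The upper word of copy $g$ is $V_gW_{g+1}$, where $W_{h+1}$ is empty. Let $N_{g+1}$ be $N_g$ plus the number of $\mathsf{add}$ letters in $V_g$.

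The word $W_0$ is $N_0$-correct. Suppose that $W_g$ is $N_g$-correct. By Soundness of $\mathcal E$, so is $V_gW_{g+1}$. If $g<h$, move 6 ensures that $V_g$ has no unfinished block, and so $W_{g+1}$ is $N_{g+1}$-correct. By induction, each $V_g$ is $N_g$-correct. Hence the output of Phase 1 followed by $V_0\cdots V_h$ is $N$-correct.

*Completeness.* Take a well-formed, injective, $N$-correct word with at most $f^*(N)-N$ $\mathsf{add}$ letters. Phase 1 outputs it up to its $(N+1)$-st $\mathsf{add}$ letter, or entirely if there are fewer.

Put $N_g=f^g(N_0)$. Cut the remainder, directly after $\mathsf{add}$ letters, into words $V_0,\dots,V_h$. Do this so that $V_g$ has exactly $N_{g+1}-N_g$ $\mathsf{add}$ letters for $g<h$, and at most that many for $g=h$. We can take $h\le N$, because $f^{N+1}(N_0)\ge f^*(N)$.

Let $W_{h+1}$ be empty. For $g=h,\dots,0$ in turn, the word $V_gW_{g+1}$ is well-formed, injective and $N_g$-correct. Completeness of $\mathcal E$ gives a run $\rho_g$ with this upper word and some lower word $W_g\in(a^{N_g}\#)^*$.

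We merge these runs from the bottom up. Suppose that $\rho_0,\dots,\rho_g$ have been merged. Execute the merged run until $V_g$ has been output, and then make move 6. Interleave the rest with $\rho_{g+1}$, pairing the letters of $W_{g+1}$ by move 3.

Each $\rho_g$ uses only names already added to copy $g$, so all tag checks succeed. The result is the required run of $\mathcal E^*$. ∎

### 5.5 Stage 4: Supplying the names

So far, injectivity of the upper word has been an assumption. We now use the extender itself to enforce it.

*Proof of Theorem 5.1.* We have $F_{\omega+j}^*=F_{\omega+j+1}$. So Lemmas 5.4 and 5.5 give an $F_{\omega+k}$-extender $\mathcal E_k$ of size $2^{O(k+1)}$.

We synchronise every labelled transition of $\mathcal E_k$ with a controller. The finite control of the controller keeps the lower word a prefix of a word in $(a^n\#)^*$. The controller also has two places, $\mathit{Pool}$ and $\mathit{Seen}$. It first performs any number of *rounds*.

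> **Round.**
> 1. Guess a name $x$ into a pointer.
> 2. Let $\mathcal E_k$ output one block. Ignore its first $n$ letters $a$. For each further $a$, move one token whose name differs from $x$ from $\mathit{Pool}$ to $\mathit{Seen}$.
> 3. After the closing $\#$, let $\mathcal E_k$ add $x$, and give $x$ a token in $\mathit{Seen}$.
> 4. Exchange the roles of $\mathit{Pool}$ and $\mathit{Seen}$.

We claim that after $w$ rounds the added names are pairwise distinct, $\mathit{Pool}$ holds exactly one token for each of them, and $\mathit{Seen}$ is empty.

Assume this for $w$, and consider the next round at the moment its block ends. The upper word is still injective. By Soundness, the block has exactly $n+w$ letters $a$. So all $w$ tokens were moved, and $x$ differs from every added name. This proves the claim for $w+1$.

After its last round, say the $w$-th, the controller allows no more additions. By Soundness, the rest of the upper word is $B$-correct, where $B=n+w$. The controller reads this word to implement registers as in Section 5.1. With them it simulates $M$, and it enters $q_f$ if $M$ accepts. All completed zero tests are exact, so the first assertion holds.

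For the second assertion, perform $F_{\omega+k}(n)-n$ rounds with distinct names, and then simulate the accepting run of $M$. The upper word that this requires is well-formed, injective and $n$-correct. By Completeness, $\mathcal E_k$ can output it.

Finally, convert the net into a data VASS as in Section 5.1. The whole construction takes elementary time. The numbers of places and plain counters, and the number of variables and tokens in any one transition, are bounded in terms of $k$ and the number of counters of $M$. The same is therefore true of the number of places after the conversion. ∎

*Proof of Theorems 2.1–2.3.* Let $\mathcal L\in\mathbf F_{\omega\cdot2}$ be decided by a Turing machine in time $F_{\omega\cdot2}(p(|s|))$ on input $s$, where $p\in\mathscr F_{<\omega\cdot2}$.

By the standard simulation [7, 12], we can compute from $s$ a three-counter machine $M_s$ that accepts exactly when $s\in\mathcal L$. If the Turing machine stops within $T\ge|s|$ steps, then the counters of $M_s$ stay below $2^{\gamma T}$. The constant $\gamma$ does not depend on $s$.

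Put $n=\max(p(|s|),|s|,\gamma,2)$, $f=F_{\omega+n+1}$ and $T=f(n)=F_{\omega\cdot2}(n)$. Then $T\ge\max(\gamma,4)$, so $\gamma T\le T^2\le2^T$. Hence

$$2^{\gamma T}\le2^{2^T}\le f^3(n)\le f^{n+1}(n)=F_{\omega+n+2}(n).$$

Apply Theorem 5.1 to $M_s$, with this $n$ and with $k=n+2$. The state $q_f$ is reachable exactly when $s\in\mathcal L$, and the reduction lies in $\mathscr F_{<\omega\cdot2}$. Together with Sections 3 and 4.1, this proves Theorems 2.1 and 2.3.

For Theorem 2.2, let $\mathcal L\in\mathbf F_{\omega+k}$ and repeat the argument with $f=F_{\omega+k}$. The counters of $M_s$ are then at most $F_{\omega+k+1}(n)$. Theorem 5.1, applied at level $k+1$, gives a data VASS whose number of places depends only on $k$. ∎

## 6 Conclusion

We have shown that coverability for unordered data Petri nets is $\mathbf F_{\omega\cdot2}$-complete. With unboundedly many interchangeable processes, the identity class is as hard as any non-negative class, and a primitive for fresh names adds no complexity. The reason is that a pool of distinct names can support an exact count of its own size.

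We have not tried to minimise the number of places, and the exact level of the hierarchy for each fixed number remains to be found. Our argument also does not determine the complexity of termination or boundedness for these nets.
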